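\documentclass[reqno]{amsart}

\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A linear proof of the Segura--Suzuki bounds]{A linear proof of the sharp bounds for the product of modified Bessel functions and its logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C10; Secondary 26D07, 34C11}


\begin{abstract}
We give a short proof of the four sharp inequalities of Segura and Suzuki for $I_\nu(x)K_\nu(x)$ and its logarithmic derivative. After a Liouville transformation, the function
\[
2\sqrt{x^2+\nu^2+c}\;I_\nu(x)K_\nu(x)-1
\]
and its derivative are integrals of elementary functions against positive kernels. The signs of the integrands are decided by two quadratic polynomials, whose extreme values on $[0,1]$ give the constants $1/5$, $-1/4$, $7/20$ and $-1$. The proof needs no nonlinear differential equation, maximum principle, Debye expansion or previously known monotonicity of the product. We also extend one of the inequalities from $\nu\ge1/2$ to $\nu>-1$, which answers a question of the same authors.
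\end{abstract}

\maketitle

\section{Introduction}

The size and the monotonicity of the product $P_\nu(x)=I_\nu(x)K_\nu(x)$ of modified Bessel functions have been studied in many papers, among them \cite{Baricz:2009,Baricz:2016,Hartman:1977,Segura:2021,SS:optimized}. In \cite{Segura:2021}, Segura conjectured that $2P_\nu(x)>(x^2+\nu^2+1/5)^{-1/2}$ for $\nu>-1$. Segura and Suzuki confirmed this in \cite{SS:optimized}. In \cite{SS:sharp} they added an upper bound of the same form and two bounds for $P_\nu'/P_\nu=I_\nu'/I_\nu+K_\nu'/K_\nu$.

Our aim is a simpler proof of their results \cite[Theorems 1.1 and 1.2]{SS:sharp}, which read as follows.

\begin{theorem}[Product]\label{thm:product}
For every $x>0$,
\begin{alignat}{2}
I_\nu(x)K_\nu(x)&>\frac{1}{2\sqrt{x^2+\nu^2+1/5}},\qquad& &\nu>-1,\label{eq:prod-lower}\\
I_\nu(x)K_\nu(x)&<\frac{1}{2\sqrt{x^2+\nu^2-1/4}},\qquad& &\nu\ge\tfrac12.\label{eq:prod-upper}
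\end{alignat}
If $1/5$ is replaced by a smaller constant, \eqref{eq:prod-lower} fails for some $\nu>-1$ and $x>0$. If $-1/4$ is replaced by a larger constant, then for each $\nu\ge1/2$ there is an $x>0$ at which \eqref{eq:prod-upper} fails.
\end{theorem}

\begin{theorem}[Sum of logarithmic derivatives]\label{thm:sum}
For every $x>0$,
\begin{alignat}{2}
\frac{P_\nu'(x)}{P_\nu(x)}&<-\frac{x}{x^2+\nu^2+7/20},\qquad& &\nu>-1,\label{eq:sum-upper}\\
\frac{P_\nu'(x)}{P_\nu(x)}&>-\frac{x}{x^2+\nu^2-1},\qquad& &\nu\ge1,\label{eq:sum-lower}\\
(x^2+\nu^2-1)\frac{P_\nu'(x)}{P_\nu(x)}&>-x,\qquad& &\nu\ge\tfrac12.\label{eq:sum-ext}
\end{alignat}
If $7/20$ is replaced by a smaller constant, \eqref{eq:sum-upper} fails for some $\nu>-1$ and $x>0$. If $-1$ is replaced by a larger constant, then for each $\nu\ge1$ there is an $x>0$ at which \eqref{eq:sum-lower} fails.
\end{theorem}

The proof in \cite{SS:sharp} applies the strong maximum principle to two nonlinear second-order equations, one for $(2P_\nu)^{-2}$ and one for $-xP_\nu/P_\nu'$. It takes the monotonicity of $P_\nu$ and $xP_\nu$ from \cite{Segura:2021}, and it obtains the optimality of $1/5$ and $7/20$ from Debye expansions.

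We put the constant $c$ of the desired bound into a change of variables instead, and stay with the linear Bessel equation. This takes the form $\ddot U=(1-\psi)U$ with an elementary function $\psi$, and $g=\sqrt{x^2+\nu^2+c}\,P_\nu$ is the product of two solutions. One integration shows that $2g-1$ is an integral of $\psi$ against a positive kernel. Another shows that $\dot g$ is an integral of $\dot\psi$ against a positive kernel. The inequalities are then read off from the signs of $\psi$ and $\dot\psi$, and the same two formulas show that $1/5$ and $7/20$ are optimal.

The tools are classical. The change of variables is Liouville's, and the first formula is a form of the variation of constants identity behind the Liouville--Green error bounds \cite[Chapter 6]{Olver}. The second uses an energy function of the kind found in the Sonin--P\'olya theorem \cite[Section 7.31]{Szego}. Monotonicity of a product of solutions was deduced from properties of the coefficient by Hartman \cite{Hartman:1977}, and determining the sign of the energy is a linear version of the Riccati nullcline method of \cite{RuizSegura,Segura:2021}. What we add is the choice of a normal form, depending on $c$, in which these tools give the best constants.

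Section \ref{sec:prelim} sets up the transformation. The inequalities for the product and for the sum are proved in Sections \ref{sec:product} and \ref{sec:sum}, and the optimality of the constants in Section \ref{sec:sharp}. Section \ref{sec:further}, which is not needed for the two theorems, gives bounds for each logarithmic derivative separately and proves \eqref{eq:sum-ext} for all $\nu>-1$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\nu>-1$ and $\theta=x\,d/dx$. The inequalities in Theorems \ref{thm:product} and \ref{thm:sum} will be derived from the following standard facts alone \cite[10.25.1--2, 10.28.2, 10.40.2, 10.40.4]{DLMF}. The functions $I_\nu$ and $K_\nu$ are positive solutions of $\theta^2u=(x^2+\nu^2)u$ on $(0,\infty)$, they satisfy $K_\nu\,\theta I_\nu-I_\nu\,\theta K_\nu=1$, and
\begin{alignat}{3}
I_\nu&=\mathcal O(x^\nu),\qquad& \theta I_\nu/I_\nu&=\nu+\mathcal O(x^2)\qquad& &(x\to0^+),\label{eq:zero}\\
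K_\nu&=\mathcal O(e^{-x}),\qquad& K_\nu'&=\mathcal O(e^{-x})\qquad& &(x\to+\infty).\label{eq:infty}
\end{alignat}

Fix a real number $c$ with $m\coloneqq\nu^2+c\ge0$, and put
\[
k=\sqrt{x^2+m},\qquad s=\frac{x^2}{k^2},\qquad \xi=\int_1^x k(t)\,\frac{dt}{t}.
\]
We regard functions of $x$ also as functions of $\xi$, and write a dot for $d/d\xi=k^{-1}\theta$. If $m>0$, then $\xi$ ranges over $\mathbb R$ and $s$ over $(0,1)$. Let
\[
A=k^{1/2}I_\nu,\qquad B=k^{1/2}K_\nu,\qquad g=AB=kP_\nu,
\]
and define the positive kernel
\[
G(\xi,\eta)=A(\min\{\xi,\eta\})\,B(\max\{\xi,\eta\}).
\]
Finally, we introduce the polynomials
\begin{align*}
p(s)&=c-s+\tfrac54s^2=c-\tfrac15+\tfrac54\bigl(s-\tfrac25\bigr)^2,\\
q(s)&=c+1-\tfrac92s+\tfrac{15}4s^2=c-\tfrac7{20}+\tfrac{15}4\bigl(s-\tfrac35\bigr)^2 .
\end{align*}
They are the source of the four constants: for $0<s<1$,
\begin{equation}\label{eq:range}
c-\tfrac15\le p(s)<c+\tfrac14,\qquad c-\tfrac7{20}\le q(s)<c+1,
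\end{equation}
with equality only at $s=2/5$ and $s=3/5$, respectively.

\begin{lemma}\label{lem:normal}
Let $\psi=p(s)/k^2$. Then $A$ and $B$ solve $\ddot U=(1-\psi)U$, and
\[
\dot AB-A\dot B=1,\qquad \dot\psi=-\frac{2s\,q(s)}{k^3}.
\]
Moreover, $B$, $\dot B$ and $\psi$ tend to $0$ as $x\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
We have $\theta k=sk$ and $\theta s=2s(1-s)$. If $\theta^2u=(k^2-c)u$ and $U=k^{1/2}u$, then
\begin{equation}\label{eq:Udot}
\dot U=k^{-1/2}\bigl(\theta+\tfrac s2\bigr)u,
\end{equation}
and therefore
\begin{align*}
\ddot U&=k^{-3/2}\bigl(\theta-\tfrac s2\bigr)\bigl(\theta+\tfrac s2\bigr)u\\
&=k^{-3/2}\bigl(k^2-c+s(1-s)-\tfrac14s^2\bigr)u=(1-\psi)U.
\end{align*}
By \eqref{eq:Udot}, $\dot AB-A\dot B=K_\nu\,\theta I_\nu-I_\nu\,\theta K_\nu=1$. Next,
\[
k^3\dot\psi=2s\bigl((1-s)p'(s)-p(s)\bigr)=-2s\,q(s).
\]
The limits follow from \eqref{eq:infty}, \eqref{eq:Udot} and $0<s\le1$.
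\end{proof}

\section{\texorpdfstring{The product $I_\nu(x)K_\nu(x)$}{The product}}\label{sec:product}

Theorem \ref{thm:product} concerns the sign of $2g-1$, which we now express through $\psi$.

\begin{lemma}\label{lem:product}
If $m>0$ and $\nu+\sqrt m>0$, then
\begin{equation}\label{eq:first}
2g(\xi)-1=\int_{-\infty}^{\infty}e^{-|\xi-\eta|}\,G(\xi,\eta)\,\psi(\eta)\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:product}]
By Lemma \ref{lem:normal},
\[
\frac{d}{d\xi}\bigl[e^{\xi}(A-\dot A)\bigr]=e^{\xi}\psi A,\qquad
\frac{d}{d\xi}\bigl[e^{-\xi}(B+\dot B)\bigr]=-e^{-\xi}\psi B,
\]
and the second bracket tends to $0$ as $x\to+\infty$. The first tends to $0$ as $x\to0^+$: indeed, $A$ and $\dot A$ are $\mathcal O(x^\nu)$ by \eqref{eq:zero} and \eqref{eq:Udot}, while $k\ge\sqrt m$ gives $e^\xi\le x^{\sqrt m}$ for $x\le1$. Hence
\begin{equation}\label{eq:halves}
A-\dot A=\int_{-\infty}^{\xi}e^{\eta-\xi}\psi A\,d\eta,\qquad
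B+\dot B=\int_{\xi}^{\infty}e^{\xi-\eta}\psi B\,d\eta .
\end{equation}
Since $\dot AB-A\dot B=1$, we have $2g-1=B(A-\dot A)+A(B+\dot B)$, and \eqref{eq:first} follows.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:product}]
Take $c=1/5$, so that $\sqrt m>|\nu|$. By \eqref{eq:range}, $\psi>0$ except at one point. Thus \eqref{eq:first} gives $2g>1$, which is \eqref{eq:prod-lower}.

For $\nu>1/2$ take $c=-1/4$. Then $m>0$ and $\psi<0$, so $2g<1$, which is \eqref{eq:prod-upper}. For $\nu=1/2$, \eqref{eq:prod-upper} holds because $2xP_{1/2}(x)=1-e^{-2x}$.
\end{proof}

\section{The sum of logarithmic derivatives}\label{sec:sum}

Theorem \ref{thm:sum} concerns the sign of $\dot g$, because
\begin{equation}\label{eq:logg}
\frac{d}{dx}\log g=\frac{P_\nu'(x)}{P_\nu(x)}+\frac{x}{x^2+\nu^2+c}.
\end{equation}

\begin{lemma}\label{lem:sum}
If $m>0$, then
\begin{equation}\label{eq:second}
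\dot g(\xi)=\int_{-\infty}^{\infty}G(\xi,\eta)^2\,\dot\psi(\eta)\,d\eta .
\end{equation}
If $m=0$ and $\nu\ge1/2$, then $\dot g>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
For $U=A,B$ put $E_U=\dot U^2-(1-\psi)U^2$. By Lemma \ref{lem:normal}, we have $\dot E_U=\dot\psi\,U^2$ and
\begin{equation}\label{eq:energy}
\dot g=(\dot AB+A\dot B)(\dot AB-A\dot B)=B^2E_A-A^2E_B,
\end{equation}
and $E_B\to0$ as $x\to+\infty$. To examine $E_A$ as $x\to0^+$, use \eqref{eq:Udot} to write
\[
E_A=\frac{I_\nu^2}{k}\biggl[\Bigl(\frac{\theta I_\nu}{I_\nu}+\frac s2\Bigr)^2-\nu^2-x^2-s+\frac54s^2\biggr].
\]

If $m>0$, then $s=\mathcal O(x^2)$, so the bracket is $\mathcal O(x^2)$ by \eqref{eq:zero}. Thus $E_A=\mathcal O(x^{2\nu+2})$, which tends to $0$ since $\nu>-1$. It follows that
\[
E_A=\int_{-\infty}^\xi\dot\psi A^2\,d\eta,\qquad E_B=-\int_\xi^\infty\dot\psi B^2\,d\eta,
\]
and \eqref{eq:energy} becomes \eqref{eq:second}.

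If $m=0$ and $\nu\ge1/2$, then $s\equiv1$ and the bracket tends to $\nu+1/2$, so $E_A>0$ for small $x$. Also $q(1)=1/4-\nu^2\le0$, so $\dot\psi\ge0$ and both $E_A$ and $E_B$ are nondecreasing. Hence $E_A>0\ge E_B$ everywhere, and $\dot g>0$ by \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:sum}]
Take $c=7/20$. By \eqref{eq:range} and Lemma \ref{lem:normal}, $\dot\psi<0$ except at one point. Thus \eqref{eq:second} gives $\dot g<0$, which is \eqref{eq:sum-upper} by \eqref{eq:logg}.

For $\nu>1$ take $c=-1$. Then $m>0$ and $\dot\psi>0$, so $\dot g>0$. This gives \eqref{eq:sum-lower} and \eqref{eq:sum-ext}.

For $1/2\le\nu\le1$ take $m=0$. Then $\dot g>0$ says that $P_\nu'/P_\nu>-1/x$. As $P_\nu'/P_\nu<0$ by \eqref{eq:sum-upper}, we get
\[
(x^2+\nu^2-1)\frac{P_\nu'}{P_\nu}\ge x^2\,\frac{P_\nu'}{P_\nu}>-x .
\]
This proves the rest of \eqref{eq:sum-ext}, and also \eqref{eq:sum-lower} for $\nu=1$.
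\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{\texorpdfstring{The constants $1/5$ and $7/20$}{The constants 1/5 and 7/20}}

For large $\nu$, the variable $s$ is almost constant over the width of the kernels in \eqref{eq:first} and \eqref{eq:second}. The sign conditions on $p$ and $q$ used above are therefore also necessary.

\begin{lemma}\label{lem:limit}
Fix $c\in\mathbb R$ and $\sigma\in(0,1)$. At the point where $s=\sigma$ we have, as $\nu\to+\infty$,
\[
m\,(2g-1)\to\tfrac12(1-\sigma)\,p(\sigma),\qquad
m^{3/2}\,\dot g\to-\tfrac12\sigma(1-\sigma)^{3/2}q(\sigma).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $\xi$, which depends on $\nu$, be the point where $s=\sigma$, and substitute $\eta=\xi+\tau$ in \eqref{eq:first} and \eqref{eq:second}. The $\xi$-derivative of $\log(A/B)$ is $1/g$, so
\[
G(\xi,\xi+\tau)^2=g(\xi)\,g(\xi+\tau)\exp\biggl(-\Bigl|\int_\xi^{\xi+\tau}\frac{d\eta}{g(\eta)}\Bigr|\biggr).
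\]
By \eqref{eq:prod-lower} and \eqref{eq:prod-upper}, $g\to1/2$ uniformly on $\mathbb R$. Hence $G(\xi,\xi+\tau)\to\frac12e^{-|\tau|}$, and $G(\xi,\xi+\tau)^2\le e^{-|\tau|}$ as soon as $g\le1$ on $\mathbb R$. Since $m/k^2=1-s$, the functions
\[
m\psi=(1-s)\,p(s),\qquad m^{3/2}\dot\psi=-2s(1-s)^{3/2}q(s)
\]
are bounded independently of $\nu$. Finally, $0<\dot s=2s(1-s)/k\le m^{-1/2}$, so $s(\xi+\tau)\to\sigma$ for each $\tau$. Both limits now follow by dominated convergence, because $\int_{\mathbb R}e^{-2|\tau|}\,d\tau=1$.
\end{proof}

If $c<1/5$, then $p(2/5)<0$. By Lemma \ref{lem:limit}, for every large $\nu$ there is a point where $2g<1$, so \eqref{eq:prod-lower} fails with $c$ in place of $1/5$. If $c<7/20$, then $q(3/5)<0$. For every large $\nu$ there is then a point where $\dot g>0$, so \eqref{eq:sum-upper} fails with $c$ in place of $7/20$.

\begin{remark}
Up to a change of variable, $c-p$ and $c-q$ are the limiting functions $h_0$ and $H_0$ computed from the Debye expansions in \cite[Section 5]{SS:sharp}. The variable $\xi$ also occurs in that paper, up to an additive constant, as the primitive used to integrate the bounds \cite[Section 6.2]{SS:sharp}.
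\end{remark}

\subsection{\texorpdfstring{The constants $-1/4$ and $-1$}{The constants -1/4 and -1}}

Here $\nu$ is fixed, and we use the same two limits as \cite{SS:sharp}. By \cite[10.40.6]{DLMF},
\[
2xP_\nu(x)=1-\frac{\nu^2-1/4}{2x^2}+\mathcal O(x^{-4})\qquad(x\to+\infty),
\]
so $(2P_\nu)^{-2}-x^2-\nu^2\to-1/4$. If \eqref{eq:prod-upper} holds with $c$ in place of $-1/4$, this function exceeds $c$ everywhere, and so $c\le-1/4$.

For $\nu\ge1$, the derivative formulas and the leading terms at the origin \cite[10.29.2, 10.30.1--3]{DLMF} give
\[
\frac{P_\nu'}{xP_\nu}=\frac{I_{\nu+1}}{xI_\nu}-\frac{K_{\nu-1}}{xK_\nu}
\longrightarrow\frac1{2(\nu+1)}-\frac1{2(\nu-1)}=-\frac1{\nu^2-1}\qquad(x\to0^+),
\]
where the limit is $-\infty$ for $\nu=1$. If \eqref{eq:sum-lower} held with some $c>-1$ in place of $-1$, the limit would be at least $-1/(\nu^2+c)$, which is false. This completes the proofs of Theorems \ref{thm:product} and \ref{thm:sum}.

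\section{A consequence and an extension}\label{sec:further}

\subsection{Bounds for each logarithmic derivative}

The bounds for ratios of modified Bessel functions examined in \cite{SS:optimized} are not accurate enough to imply \eqref{eq:prod-lower}. Our proof contains separate bounds for $I_\nu$ and $K_\nu$ that do imply it. Write $k_c=\sqrt{x^2+\nu^2+c}$.

\begin{corollary}\label{cor:separate}
For $x>0$,
\begin{gather*}
k_{-1/4}-\frac{x^2}{2k_{-1/4}^2}<\frac{xI_\nu'(x)}{I_\nu(x)}<k_{1/5}-\frac{x^2}{2k_{1/5}^2},\\
k_{-1/4}+\frac{x^2}{2k_{-1/4}^2}<-\frac{xK_\nu'(x)}{K_\nu(x)}<k_{1/5}+\frac{x^2}{2k_{1/5}^2},
\end{gather*}
with $\nu>1/2$ in the left inequalities and $\nu>-1$ in the right ones.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:separate}]
By \eqref{eq:halves}, $A-\dot A$ and $B+\dot B$ are positive for $c=1/5$ and negative for $c=-1/4$. Now apply \eqref{eq:Udot}.
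\end{proof}

The middle terms of the two lines add up to $1/P_\nu(x)$, so adding the lines returns the bounds for the product.

\subsection{\texorpdfstring{The range $\nu>-1$}{All orders greater than -1}}

Segura and Suzuki left open whether \eqref{eq:sum-ext} holds for $-1<\nu<1/2$, and reported numerical evidence that it does \cite[Remark 4.2]{SS:sharp}. We deduce this from the classical integral \cite[6.535]{GR}
\begin{equation}\label{eq:stieltjes}
P_\nu(x)=\int_0^\infty\frac{t\,J_\nu(t)^2}{x^2+t^2}\,dt,\qquad x>0,\ \nu>-1 .
\end{equation}

\begin{theorem}\label{thm:ext}
For $\nu>-1$ and $x>0$,
\[
(x^2+\nu^2-1)P_\nu'(x)+xP_\nu(x)=12x^3\int_0^\infty\frac{t^3J_\nu(t)^2}{(x^2+t^2)^4}\,dt .
\]
In particular, \eqref{eq:sum-ext} holds for all $\nu>-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The Bessel equation gives $\theta^2P_\nu=2(x^2+\nu^2)P_\nu+2\,\theta I_\nu\,\theta K_\nu$. Applying $\theta$ again, we obtain the usual linear equation for a product of solutions, $\theta^3P_\nu=4(x^2+\nu^2)\theta P_\nu+4x^2P_\nu$. Thus
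\[
(\theta^3-4\theta)P_\nu=4x\bigl((x^2+\nu^2-1)P_\nu'+xP_\nu\bigr).
\]
Put $w=1/(x^2+t^2)$ and $r=x^2w\in(0,1)$. Then $\theta r=2r(1-r)$ and
\[
\theta w=-2rw,\qquad\theta^2w=(8r^2-4r)w,\qquad\theta^3w=(-48r^3+48r^2-8r)w,
\]
so that $(\theta^3-4\theta)w=48r^2(1-r)w=48x^4t^2w^4$. It remains to apply $\theta^3-4\theta$ under the integral sign in \eqref{eq:stieltjes}. This is allowed because the three derivatives are bounded by constant multiples of $w$, and $w$ decreases in $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baricz:2009}
\'A.~Baricz, \emph{On a product of modified Bessel functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 189--193.

\bibitem{Baricz:2016}
\'A.~Baricz, D.~Jankov Ma\v{s}irevi\'c, S.~Ponnusamy, and S.~Singh, \emph{Bounds for the product of modified Bessel functions}, Aequationes Math. \textbf{90} (2016), 859--870.

\bibitem{GR}
I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

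\bibitem{Hartman:1977}
P.~Hartman, \emph{On the products of solutions of second order disconjugate differential equations and the Whittaker differential equation}, SIAM J. Math. Anal. \textbf{8} (1977), 558--571.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Olver}
F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{RuizSegura}
D.~Ruiz-Antol\'{\i}n and J.~Segura, \emph{A new type of sharp bounds for ratios of modified Bessel functions}, J. Math. Anal. Appl. \textbf{443} (2016), 1232--1246.

\bibitem{Segura:2021}
J.~Segura, \emph{Monotonicity properties for ratios and products of modified Bessel functions and sharp trigonometric bounds}, Results Math. \textbf{76} (2021), Paper No.~221; arXiv:2105.02524.

\bibitem{SS:optimized}
J.~Segura and S.~Suzuki, \emph{Optimized bounds for the product and the ratios of modified Bessel functions}, arXiv:2608.03633 (2026).

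\bibitem{SS:sharp}
J.~Segura and S.~Suzuki, \emph{Sharp two-sided bounds for the product of modified Bessel functions and for its logarithmic derivative}, arXiv:2610.07933 (2026).

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
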